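# Finite-Sample Inference for Synthetic Controls under an Unrestricted Factor Model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Synthetic control estimators are usually justified by a linear factor model. The available confidence intervals need more than that model, such as random assignment, stationary residuals or strong factors. We construct a confidence set for the effect on one treated unit that has finite-sample coverage for every value of the factors and loadings, under unknown and unit-specific noise distributions. The set inverts a permutation test over a small family of synthetic controls, one of which must balance the loadings exactly. When the weakest factor is detectable and leverage is small, the set is asymptotically no longer than the interval of an oracle who knows all the means and the noise distribution. Under Gaussian noise the detectability condition is sharp: below the same threshold, every valid confidence set is unbounded with probability bounded away from zero. Finally, bounds on extrapolation can replace the factor model. They give finite-sample coverage for mean matrices of any rank, and oracle length for factors of any strength.

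## 1 Introduction

The *synthetic control method* (SCM) compares a treated unit with a weighted combination of untreated donors (Abadie et al., 2010). Its standard justification is a linear factor model with fixed, unknown loadings and factors. Ben-Michael, Feller and Rothstein (2021) extend the method to treated units that the donors fit poorly, and bound the error of their augmented estimator under this model. They identify inference under imperfect fit as the first problem left open.

The factor model permits exactly the features that undermine existing procedures. The treated unit may resemble no donor, which invalidates placebo comparisons. The factors may trend or break, so that residuals are not exchangeable over time. A factor may be weak, so that estimated weights are biased by an unknown amount.

We show that none of these features has to be ruled out. Our proposal, *projected conformal inference*, compresses the donors into $J$ composite series, where $J$ is the number of factors. Some combination of these series and the treated unit is exactly free of the factors. We retain a counterfactual value if any combination passes a permutation test. The test uses other donors as instruments to exclude combinations that are not free of the factors.

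We establish four results.

1. **Coverage.** The set has coverage at least $1-\alpha$ in finite samples, for all loadings and factors. It needs exchangeable noise, but no moments, no good fit and no condition on factor strength (Theorem 1).
2. **Length.** If the factors are detectable and leverage is small, the set is asymptotically contained in the oracle interval (Theorem 2).
3. **A sharp threshold.** For an $N\times T$ panel with Gaussian noise of variance $\sigma^2$, oracle length is attainable when the weakest factor has singular value above $\sigma(NT)^{1/4}$. Below that value, no valid procedure is reliably bounded (Theorem 3).
4. **Unknown rank.** Given bounds on the norms of balancing weights, a variant of the test needs no factor model, and the threshold disappears (Theorem 4).

Section 2 sets out the model and Section 3 defines the procedure. Section 4 treats coverage, Section 5 treats length, and Section 6 removes the need to know $J$. Section 7 discusses limitations. Proofs are in the appendix.

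### 1.1 Related work

One group of papers obtains finite-sample guarantees from symmetry. Chernozhukov et al. (2021) permute residuals over time; this is the method that Ben-Michael et al. (2021) use. Abadie et al. (2010), Lei and Sudijono (2024) and Liu and Xu (2026) compare units. Exactness requires random assignment or exchangeable *residuals*. As Liu and Xu emphasize, exchangeable noise is not enough when the fit leaves some signal behind. Cattaneo et al. (2021) bound the error in the weights, with coverage guarantees that include approximation terms. Spruk (2026) obtains finite-sample coverage under Gaussian noise and a user-specified bound on the drift of the gap.

A second group estimates the factor structure and uses normal approximations, under conditions on signal strength or on oracle weights (Bai and Ng, 2021; Arkhangelsky et al., 2021; Yan and Wainwright, 2024). The closest paper is Zhu (2019), who assumes standard Gaussian noise and a bounded mean matrix. With one factor, he constructs rate-optimal intervals and shows that consistency is lost at strengths of order $\sqrt{N+T}$. He also shows that honest intervals for the missing mean cannot shrink if a further weak factor is possible. We allow any fixed number of factors and unknown noise distributions, and we obtain the exact constants for both the length and the threshold. To our knowledge, no earlier informative procedure has distribution-free finite-sample coverage over the whole factor model.

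Several ingredients are borrowed. Instruments for factor models appear in Holtz-Eakin et al. (1988), and donors serve as instruments in Shi et al. (2021). Our test is of Anderson–Rubin type, with the projection and sample splitting of Dufour and Jasiak (2001) and permutation calibration as in Imbens and Rosenbaum (2005). The need for unbounded sets follows the logic of Gleser and Hwang (1987) and Dufour (1997). The threshold is that of spiked random matrices (Baik et al., 2005; Benaych-Georges and Nadakuditi, 2012; Onatski et al., 2013).

## 2 Overview of inference for synthetic controls

### 2.1 Notation and setup

There are $N$ units and $T$ periods. Unit 1 is treated in period $T$, and every other outcome is untreated. The target is $\tau=Y_{1T}-Y_{1T}(0)$, so a set $\widehat{\mathcal Y}$ for $Y_{1T}(0)$ gives the set $Y_{1T}-\widehat{\mathcal Y}$ for $\tau$. Untreated outcomes satisfy $Y_{it}(0)=m_{it}+\varepsilon_{it}$ with nonrandom $m_{it}$. Until Section 6 we assume

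$$m_{it}=a_i+\phi_i'\mu_t,\qquad \phi_i,\mu_t\in\mathbb R^J. \tag{1}$$

The number $J\ge1$ is given. The unit effects $a_i$, loadings $\phi_i$ and factors $\mu_t$ are unrestricted, so models with fewer factors are included.

Without looking at outcomes, divide the donors into *weighting donors* $D$ and *instrument donors* $I$. Also choose disjoint sets of pre-treatment periods, $S$ for *training* and $C$ for *calibration*. Let $n=|C|$, and assume $|D|\ge J$ and $n\ge J+2$. The *test block* has rows $\{1\}\cup D$ and columns $C\cup\{T\}$. Let $\mathcal F$ be generated by the split and by the outcomes in columns $S\cup C\cup\{T\}$ that lie outside the test block.

**Assumption 1.** Given $\mathcal F$, the $n+1$ vectors $(\varepsilon_{it})_{i\in\{1\}\cup D}$, $t\in C\cup\{T\}$, are exchangeable.

This holds if the noise terms are independent and each unit has its own fixed distribution. It also allows arbitrary dependence among the units in $\{1\}\cup D$, and arbitrary noise in $I$ that is independent of theirs.

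We write $Y_{DC}$ for a block of outcomes and $E_{DC}$ for its noise. A tilde means that each row has been centered within the block. The matrix $\Phi_D$ stacks the loadings of $D$, and $\tilde\mu_C$ stacks the factors of $C$, centered at their mean $\bar\mu_C$. Other blocks are written in the same way. The norm $\|\cdot\|$ is Euclidean or spectral, and $s_j$ is the $j$th largest singular value.

### 2.2 Permuting the gap

Given donor weights $\gamma$, the gap between the treated unit and its synthetic control is

$$Y_{1t}(0)-\gamma'Y_{Dt}=\text{const}+(\phi_1-\Phi_D'\gamma)'\mu_t+(\varepsilon_{1t}-\gamma'\varepsilon_{Dt}).$$

If fixed weights balance the loadings exactly, the gap is exchangeable and a permutation test is exact. Estimated weights leave an imbalance. That imbalance is multiplied by $\mu_T$, which the model does not bound.

## 3 Projected conformal inference

### 3.1 Overview

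The procedure uses two $\mathcal F$-measurable matrices with orthonormal columns, which together we call the *sketch*.

- The matrix $A\in\mathbb R^{|D|\times J}$ defines composite donors $X_t=A'Y_{Dt}$.
- The matrix $W\in\mathbb R^{n\times J}$ has columns that sum to zero, and supplies instruments.

For a candidate value $y$, let $Z(y)$ be the $(J+1)\times(n+1)$ matrix with columns $(Y_{1t},X_t')'$, $t\in C\cup\{T\}$, with $y$ in place of $Y_{1T}$.

Fix $\alpha\in(0,1)$ and $\rho\in(0,1]$. For a series $e=(e_C,e_T)$ with mean $\bar e$ over $C$, define

$$G(e)=\left\{(e_T-\bar e)^2+\rho^2\|W'e_C\|^2\right\}^{1/2}. \tag{2}$$

The first term is the post-treatment gap. The second measures pre-treatment imbalance along the instruments. Let $c(e)$ be the smallest number such that $G\le c(e)$ for at least a fraction $1-\alpha$ of the $(n+1)!$ rearrangements of $e$. We say that $e$ *passes* if $G(e)\le c(e)$. The confidence set is

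$$\widehat{\mathcal Y}=\{y:\ u'Z(y)\text{ passes for some nonzero }u\in\mathbb R^{J+1}\}. \tag{3}$$

The choice $u=(1,-\beta')'$ is the synthetic control with weights $A\beta$, which may be negative. If some $u$ with first coordinate zero passes, the set is the whole line. This happens when the data cannot establish that the donors carry all $J$ factors.

Below, $\tilde X$ is the $n\times J$ matrix with rows $(X_t-\bar X)'$, and $\tilde X_T=X_T-\bar X$. The vector $\tilde Y_1$ has entries $Y_{1t}-\bar Y_1$. All these means are over $C$.

### 3.2 Choice of sketch

The sketch affects length but not coverage. Our default is the *principal component sketch*. Let $\hat U$ and $\hat V$ contain the $J$ leading left and right singular vectors of $\tilde Y_{IS}$. Choose $A$ and $W$ so that

$$\operatorname{col}(A)\supseteq\operatorname{col}(\tilde Y_{DS}\hat V),\qquad \operatorname{col}(W)\supseteq\operatorname{col}(\tilde Y_{IC}'\hat U).$$

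Thus $A$ spans estimated loadings and $W$ spans estimated factors.

One may also leave $I$ empty and build $W$ from functions of time or from training periods. No independence between units is then needed, and $J$ need only count the factors that are not exchangeable over time.

## 4 The projected set covers under every factor structure

### 4.1 Coverage under exchangeable noise

**Theorem 1.** *Under model (1) and Assumption 1, for every sketch and all values of $(a_i,\phi_i,\mu_t)$,*

$$P\big(Y_{1T}(0)\in\widehat{\mathcal Y}\mid\mathcal F\big)\ge1-\alpha .$$

The reason is that $J+1$ series driven by $J$ factors always have a combination that cancels the factors, however poorly $A$ was estimated. The harder question, taken up in Section 5, is whether searching over all combinations leaves the set informative.

### 4.2 Dependent noise and other designs

Spacing out the calibration periods accommodates serial dependence.

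**Corollary 1.** *Suppose that (1) holds, that the noise vectors form a stationary sequence with absolute regularity coefficients $\beta_{\rm mix}(\cdot)$, and that the noise of $I$ is independent of the noise of $\{1\}\cup D$. If the periods in $C\cup\{T\}$ are at least $g$ apart and come at least $g$ periods after $S$, then coverage is at least $1-\alpha-(n+1)\beta_{\rm mix}(g)$.*

Theorem 1 also applies to the transposed panel, with period effects in place of unit effects. It then requires the noise paths in the test block to be conditionally exchangeable across *units*. They may be serially dependent and nonstationary. This gives a placebo test that is valid for any loadings of the treated unit. For example, it covers i.i.d. random-walk errors if the early periods supply the instruments and each unit's last outcome in those periods is subtracted from its later ones.

Averaging preserves (1). For several treated units, average their rows. For the average effect over $T_1$ post-treatment periods, average the columns in disjoint blocks of length $T_1$. Effects may be heterogeneous in both cases.

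### 4.3 A closed form under Gaussian noise

With Gaussian noise, the search over $u$ can be done explicitly and no tuning parameter is needed. Let $\nu=n-J-1$ and $k=t^2_{\nu,1-\alpha/2}/\nu$, where $t_{\nu,p}$ is the Student quantile. Define

$$\Pi=WW'-k\,(I_n-\mathbf 1\mathbf 1'/n-WW'),\qquad H=\tilde X'\Pi\tilde X .$$

If $H$ is not positive definite, report $\mathbb R$. Otherwise put $\hat\beta_k=H^{-1}\tilde X'\Pi\tilde Y_1$ and $\hat v=-(\tilde Y_1-\tilde X\hat\beta_k)'\Pi(\tilde Y_1-\tilde X\hat\beta_k)$, and report

$$\bar Y_1+\tilde X_T'\hat\beta_k\ \pm\ \left\{\hat v\,\big(1+1/n+\tilde X_T'H^{-1}\tilde X_T\big)\right\}^{1/2}. \tag{4}$$

**Proposition 1.** *Suppose that (1) holds and that, given $\mathcal F$, the vectors in Assumption 1 are i.i.d. $N(0,\Omega)$ with unknown positive definite $\Omega$. Then this interval has coverage at least $1-\alpha$.*

Interval (4) resembles a textbook prediction interval, although its regressors are noisy and its instruments may be weak. The proof adapts the bounds of Schott (1984) and Guggenberger et al. (2012).

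## 5 Length under restrictions on the data generating process

### 5.1 A computable bound

We first bound (3) without any probabilistic assumption. Let

$$\kappa=\min_{b\ne0}\frac{\|W'\tilde Xb\|}{\|\tilde Xb\|},$$

with $\kappa=0$ if $\tilde X$ is rank deficient. This is the smallest canonical correlation between the composite donors and the instruments. When $\kappa>0$, define

$$\hat\beta=(W'\tilde X)^{-1}W'\tilde Y_1,\qquad \hat Y=\bar Y_1+\tilde X_T'\hat\beta,\qquad \hat r=\tilde Y_1-\tilde X\hat\beta,\qquad h=\|(\tilde X'W)^{-1}\tilde X_T\|^2 .$$

The estimate $\hat Y$ is an augmented synthetic control with an instrumented outcome model. Indeed, put $\hat\lambda=\mathbf 1/n+W(\tilde X'W)^{-1}\tilde X_T$. Then for any weights $\gamma\in\operatorname{col}(A)$,

$$\hat Y=\gamma'Y_{DT}+\sum_{t\in C}\hat\lambda_t\,(Y_{1t}-\gamma'Y_{Dt}).$$

Take $\eta>0$ such that $\ell=\lceil(1-\alpha+2\eta)(n+1)\rceil\le n$. Let $q_\eta(r)$ be the $\ell$th smallest absolute entry of $r\in\mathbb R^n$, and let $\psi=\sqrt{J/(\eta n)}$.

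**Proposition 2.** *If $5\psi<\rho\kappa$, then every $y\in\widehat{\mathcal Y}$ satisfies*

$$|y-\hat Y|\le\frac{(1+1/n)\,q_\eta(\hat r)+\rho\psi\|\hat r\|}{1-5\psi/(\rho\kappa)}\,\sqrt{1+h/\rho^2}. \tag{5}$$

The bound depends on three observable quantities: the residuals $\hat r$, the leverage $h$ and the instrument strength $\kappa$.

### 5.2 Length under a latent factor model

We now consider sequences of panels with $J$ fixed and $n,|D|\to\infty$.

**Assumption 2.** The split is nonrandom. The noise is mean zero and independent across units. For each $i$, the variables $\varepsilon_{it}$, $t\in C\cup\{T\}$, are i.i.d. with variance at most $\sigma^2$. They are independent of $(\varepsilon_{it})_{t\in S}$, whose covariance matrix has norm at most $\sigma^2$. Neither $\sigma$ nor the law of $\varepsilon_{1T}$ changes along the sequence.

Let $q=\inf\{x:P(|\varepsilon_{1T}|\le x)>1-\alpha\}$. An oracle who knew all the means and the noise law would report $m_{1T}\pm q$. We say that a set $\widehat{\mathcal Y}$ has *oracle length* if, for every $q'>q$,

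$$P\big(\widehat{\mathcal Y}\subseteq[m_{1T}-q',\,m_{1T}+q']\big)\to1 .$$

**Theorem 2.** *Suppose that (1) and Assumption 2 hold, and use the principal component sketch. Assume the following, for constants $c,K>0$.*

*(i) Comparable blocks: $|I|\le K|D|$, and*

$$\frac{\Phi_I'\Phi_I}{|I|}\preceq K\frac{\Phi_D'\Phi_D}{|D|},\qquad \frac{\tilde\mu_S'\tilde\mu_S}{|S|}\preceq K\frac{\tilde\mu_C'\tilde\mu_C}{n}.$$

*(ii) Small leverage: $\rho\to0$, $n\rho^2\to\infty$, and*

$$\phi_1'(\Phi_D'\Phi_D)^{-1}\phi_1\to0,\qquad (\mu_T-\bar\mu_C)'(\tilde\mu_C'\tilde\mu_C)^{-1}(\mu_T-\bar\mu_C)=o(\rho^2).$$

*(iii) Detectable factors: with probability tending to one,*

$$s_J(\tilde Y_{IS})-\|\tilde E_{IS}\|\ge c\sqrt{|I|+|S|}.$$

*Then $\widehat{\mathcal Y}$ has oracle length.*

Condition (ii) allows substantial extrapolation. The treated unit's loadings may exceed those of a typical donor by any factor $o(\sqrt{|D|})$. With bounded, nondegenerate factors, $\rho=n^{-1/4}$ is admissible.

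For independent, uniformly sub-Gaussian noise, Weyl's inequality gives (iii) once the $J$th singular value of the training signal exceeds a constant multiple of $\sqrt{N+T}$. The usual strong factor condition requires order $\sqrt{NT}$. We need neither consistent estimates of the factor spaces nor a bound on the ratio of factor strengths.

### 5.3 The threshold is sharp

Let $L$ be the $N\times T$ matrix of means with centered rows. When it has rank $J$, let $U_i$ and $V_t$ be the rows of its matrices of left and right singular vectors.

**Theorem 3.** *Let the noise be i.i.d. $N(0,\sigma^2)$.*

*(a) Suppose that $N/T$ has a finite positive limit, $\rho\to0$, and $\max_i\|U_i\|^2+\max_t\|V_t\|^2=o(\rho^2)$. Fix $\delta\in(0,1)$. Draw $D$ and $C$ uniformly at random with sizes $\lfloor\delta N\rfloor$ and $\lfloor\delta T\rfloor$, and let $I$ and $S$ be the remaining donors and pre-treatment periods. With the principal component sketch, $\widehat{\mathcal Y}$ has oracle length whenever*

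$$\liminf\frac{s_J(L)^2}{\sigma^2\sqrt{NT}}>\frac1{1-\delta}.$$

*(b) For each $\theta\in(0,1)$ there is $c(\theta,\alpha)>0$ with the following property, for all $N$, $T$ and $J$. Take any confidence set for $\tau$, possibly randomized, with coverage at least $1-\alpha$ whenever the mean matrix has rank at most $J$. Let $L_0$ have rank at most $J-1$. Draw $v_1$ and $v_2$ independently and uniformly from $\{\pm N^{-1/2}\}^N$ and $\{\pm T^{-1/2}\}^T$. If $\tau=0$ and the mean matrix is*

$$L_0+\sigma\sqrt\theta\,(NT)^{1/4}\,v_1v_2',$$

*then the set is unbounded with probability at least $c(\theta,\alpha)$.*

Since $\delta$ is arbitrary, the two parts meet at $s_J(L)=\sigma(NT)^{1/4}$. They also concern the same kind of panel. Take $L_0$ with centered rows, small leverages and $J-1$ singular values above the threshold. The random vectors are asymptotically orthogonal to its singular spaces and to the constant vector. They therefore add only $O_p(1/N+1/T)$ to the leverages, and $s_J(L)^2/(\sigma^2\sqrt{NT})\to\theta$ in probability.

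Above the threshold, then, neither the unknown factors nor the unknown noise law costs anything to first order. Below it, reliably bounded intervals require a further assumption, even if the noise law is known.

## 6 Unknown number of factors

Theorem 3 shows that overstating $J$ has a price. We now replace model (1) by limits on extrapolation, so that $J$ is only the dimension of the sketch. This also supplies a sensitivity analysis for departures from the factor model.

Let $\bar m_i$ be the mean of $m_{it}$ over $C$. Write $\tilde M=(m_{it}-\bar m_i)_{i\in D,t\in C}$ and $\tilde M_T=(m_{iT}-\bar m_i)_{i\in D}$.

**Assumption 3.** For given $\Gamma,\Lambda>0$, there are vectors $\omega$ and $\lambda$ with $\|\omega\|\le\Gamma$ and $\|\lambda\|\le\Lambda$ such that $m_{1t}-\sum_{i\in D}\omega_im_{it}$ is constant on $C\cup\{T\}$ and $\tilde M_T=\tilde M\lambda$.

The rank is unrestricted. Under (1), this says that the two leverages in Theorem 2(ii) are at most $\Gamma^2$ and $\Lambda^2$.

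Measure the donor variation that the sketch misses by

$$\hat s=\|\tilde Y_{DC}-AA'\tilde Y_{DC}WW'\| .$$

Let $\widehat{\mathcal Y}_{\Gamma,\Lambda}$ contain each $y$ for which the series $(1,-\beta')Z(y)-d'$ passes, for some $\beta\in\mathbb R^J$ and $d\in\mathbb R^{n+1}$ with

$$\|\beta\|\le\Gamma,\qquad\|d_C\|\le\sqrt2\,\Gamma\hat s,\qquad|d_T|\le\sqrt2\,\Gamma\Lambda\hat s. \tag{6}$$

**Theorem 4.**

*(a) Under Assumptions 1 and 3, for every sketch,*

$$P\big(Y_{1T}(0)\in\widehat{\mathcal Y}_{\Gamma,\Lambda}\mid\mathcal F\big)\ge1-\alpha-\frac2{n-1}.$$

*(b) Under Assumptions 2 and 3, suppose that $n^{-1/2}\le\Lambda\to0$, $\rho=\sqrt\Lambda$, and $\Gamma\Lambda(\hat s+\sqrt n)\to0$ in probability. Then $\widehat{\mathcal Y}_{\Gamma,\Lambda}$ has oracle length.*

*(c) Suppose that (1) holds, $\Phi_D'\Phi_D\preceq K\Phi_I'\Phi_I$, $\tilde\mu_C'\tilde\mu_C\preceq K\tilde\mu_S'\tilde\mu_S$, and the noise matrix has norm $O_p(\sqrt{N+T})$. Then the principal component sketch has $\hat s=O_p(\sqrt{N+T})$, whatever the strengths of the factors.*

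In the setting of (c), the main condition in (b) reduces to $\Gamma\Lambda\sqrt{N+T}\to0$. This holds when $\Gamma\asymp N^{-1/2}$ and $\Lambda\asymp T^{-1/2}$. The set then has oracle length even if some factors are undetectable or absent. Zhu's (2019) impossibility result does not apply, because it bounds the entries of the mean matrix and not the weights.

## 7 Discussion

The factor model that motivates synthetic controls is enough for finite-sample inference. Poor fit, nonstationary factors and selection on loadings affect the length of the set but not its coverage.

Some limitations remain. The noise must have a symmetry, over time or across units, and selection on the noise in the test block is excluded. The length results are asymptotic and assume independence across units. Sample splitting will cost precision in small panels, and we report no numerical study. Computing (3) requires a nonconvex search in $J$ dimensions, although (4) and (5) are explicit. It remains open whether splitting can be avoided, and whether exact coverage and oracle length can both be retained when adoption responds to recent shocks.

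## Appendix A Proofs

Throughout, $\pi$ is a uniformly random permutation. If $w\in\mathbb R^p$ sums to zero, then for any $z\in\mathbb R^p$,

$$\mathbb E_\pi(w'z_\pi)^2=\|w\|^2\,\|z-\bar z\mathbf 1\|^2/(p-1). \tag{A.1}$$

Whether a series passes is unchanged by adding a constant to it or multiplying it by a nonzero constant.

### A.1 Proofs for Section 4

**Proof of Theorem 1.** Condition on $\mathcal F$. The matrix that stacks $\phi_1'$ on $A'\Phi_D$ has $J+1$ rows and $J$ columns. It therefore has a nonzero left null vector $u^*=(u_1^*,u_2^{*\prime})'$, which can be chosen $\mathcal F$-measurable. At $y=Y_{1T}(0)$, the series $e=u^{*\prime}Z(y)$ has entries

$$e_t=\text{const}+u_1^*\varepsilon_{1t}+u_2^{*\prime}A'\varepsilon_{Dt},$$

so it is exchangeable. Since $c(e_\pi)=c(e)$,

$$P\{G(e)\le c(e)\}=\mathbb E\,P_\pi\{G(e_\pi)\le c(e)\}\ge1-\alpha. \qquad∎$$

**Proof of Corollary 1.** By definition, $\beta_{\rm mix}(g)$ bounds the total variation distance between the joint law of a past and a future separated by $g$ periods and the product of their marginals. Apply this to the $n+1$ test periods one at a time, starting from the last. The joint law of the training noise and the test-period noise vectors is within $(n+1)\beta_{\rm mix}(g)$ of the product law. Under the product law, Assumption 1 holds. ∎

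**Proof of Proposition 1.** Condition on $\mathcal F$. Let $H_1$ be an orthonormal basis for the span of the contrast $(-\mathbf 1'/n,1)'$ and the columns of $W$, each padded with a zero. Let $H_2$ be an orthonormal basis for the orthogonal complement of this span and the constant vector. They have $J+1$ and $\nu$ columns, and

$$\|H_1'e\|^2-k\|H_2'e\|^2=\tfrac n{n+1}(e_T-\bar e)^2+e_C'\Pi e_C. \tag{A.2}$$

Consider the set of $y$ for which (A.2) is nonpositive at some $e=u'Z(y)$ with $u\ne0$.

We first show that this set covers. Transform the rows of $Z(Y_{1T}(0))$ invertibly so that their noise has identity covariance and the first row $e^*$ is proportional to $u^{*\prime}Z$. Let $R$ contain the other $J$ rows. Then $H_1'e^*$ and $H_2'e^*$ are standard Gaussian vectors, independent of each other and of $R$.

Choose $b$ to minimize $\|H_1'(e^*+R'b)\|^2$. Since $RH_1$ has rank $J$ almost surely, the minimum is $\chi^2_1$. Both $b$ and the minimum are functions of $(R,H_1'e^*)$. Given these, $\|H_2'(e^*+R'b)\|^2$ is noncentral $\chi^2_\nu$, and so is stochastically at least as large as a central $\chi^2_\nu$. Coverage is therefore at least $P(\chi^2_1\le k\chi^2_\nu)=1-\alpha$, with the two variables independent.

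It remains to compute the set when $H\succ0$. No $u$ with $u_1=0$ makes (A.2) nonpositive. For $u=(1,-\beta')'$,

$$e_C'\Pi e_C=(\beta-\hat\beta_k)'H(\beta-\hat\beta_k)-\hat v .$$

Here $\hat v\ge0$, because $W'\tilde X$ is invertible and the left side is nonpositive when $W'e_C=0$. The minimum of (A.2) over $\beta$ is

$$\frac{(y-\bar Y_1-\tilde X_T'\hat\beta_k)^2}{1+1/n+\tilde X_T'H^{-1}\tilde X_T}-\hat v,$$

which gives (4). ∎

### A.2 Proofs for Section 5

The critical value depends on the combination being tested. The first lemma controls this dependence uniformly.

**Lemma A.1.** *Write $e_C-\bar e\mathbf 1=r+f$ and $x=e_T-\bar e$. Then*

$$c(e)\le(1+1/n)\,q_\eta(r)+\rho\psi\|r\|+3\psi\|f\|+2\psi|x| .$$

*Proof.* Shift $e$ so that $\bar e=0$. Its entries then sum to $x$, and

$$G(e_\pi)\le(1+1/n)|e_{\pi(T)}|+|x|/n+\rho\|W'(e_\pi)_C\| .$$

We use three facts about $\pi$.

- With probability at least $1-\alpha+2\eta$, we have $\pi(T)\in C$ and $|r_{\pi(T)}|\le q_\eta(r)$.
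- At most $\eta n$ entries of $f$ exceed $\|f\|/\sqrt{\eta n}$ in absolute value, so $\pi(T)$ selects one with probability at most $\eta$.
- By (A.1) and Markov's inequality, $\|W'(e_\pi)_C\|\le\psi\|e\|$ except with probability $\eta$.

All three bounds hold together with probability at least $1-\alpha$. Now use $\|e\|\le\|r\|+\|f\|+|x|$, $\rho\le1$ and $1/n\le\psi$. ∎

**Proof of Proposition 2.** Suppose that $e=u'Z(y)$ passes.

If $u_1\ne0$, rescale so that $u=(1,(b-\hat\beta)')'$. Then

$$e_C-\bar e\mathbf 1=\hat r+\tilde Xb,\qquad x=y-\hat Y+\tilde X_T'b .$$

Since $W'\hat r=0$, the vector $a=W'e_C$ equals $W'\tilde Xb$. Hence $\|\tilde Xb\|\le\|a\|/\kappa\le G(e)/(\rho\kappa)$. Also $|x|\le G(e)$ and $\rho\kappa\le1$. Lemma A.1 gives

$$G(e)\le(1+1/n)\,q_\eta(\hat r)+\rho\psi\|\hat r\|+\frac{5\psi}{\rho\kappa}G(e).$$

Moreover, $|y-\hat Y|\le|x|+\sqrt h\,\|a\|\le G(e)\sqrt{1+h/\rho^2}$. Together these prove (5).

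If $u=(0,b')'$, the same argument with $r=0$ gives $G(e)=0$. Then $W'\tilde Xb=0$, so $b=0$, which is excluded. ∎

**Lemma A.2.** *Under Assumption 2, suppose that $\sum_{t\in C}(r_t-\varepsilon_{1t})^2=o_p(n)$. Then $\|r\|=O_p(\sqrt n)$. For each $q'>q$, there is a fixed $\eta>0$ with $P(q_\eta(r)\le q')\to1$.*

*Proof.* The first claim follows from the variance bound. For the second, take $q''\in(q,q')$ and $\eta>0$ with $P(|\varepsilon_{1T}|\le q'')>1-\alpha+2\eta$. Only $o_p(n)$ entries have $|r_t-\varepsilon_{1t}|>q'-q''$. Apply the law of large numbers. ∎

**Proof of Theorem 2.** Normalize the loadings and factors by

$$U_i=(\Phi_D'\Phi_D)^{-1/2}\phi_i,\qquad V_t=(\tilde\mu_C'\tilde\mu_C)^{-1/2}(\mu_t-\bar\mu_C),\qquad\Sigma=(\Phi_D'\Phi_D)^{1/2}(\tilde\mu_C'\tilde\mu_C)^{1/2}.$$

Up to unit effects, $m_{it}=U_i'\Sigma V_t$, and $U_D'U_D=V_C'V_C=I_J$. Conditions (i) and (ii) give

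$$\|U_I\|^2\le K|I|/|D|\le K^2,\qquad\|\tilde V_S\|^2\le K|S|/n,\qquad\|U_1\|\to0,\qquad\|V_T\|=o(\rho).$$

Work on the event in (iii), which depends only on the block $(I,S)$.

*Step 1: the training directions retain the signal.* We have

$$\hat U'U_I\Sigma\tilde V_S'\hat V=\hat U'\tilde Y_{IS}\hat V-\hat U'\tilde E_{IS}\hat V .$$

The smallest singular value of this matrix is at least $c\sqrt{|I|+|S|}$. Put $P=\hat U'U_I\Sigma$ and $Q=\Sigma\tilde V_S'\hat V$. Dividing by the norm bounds above gives

$$s_J(P)\ge c\sqrt{n/K},\qquad s_J(Q)\ge c\sqrt{|D|/K},\qquad s_J(\Sigma)\ge s_J(P)/K. \tag{A.3}$$

*Step 2: the composite donors retain the loadings.* Write $\tilde Y_{DS}\hat VQ^{-1}=U_D+\Xi$, where $\Xi=\tilde E_{DS}\hat VQ^{-1}$. Given the block $(I,S)$, the rows of $\Xi$ are independent and mean zero. By (A.3), their second moments are $O(1/|D|)$. Hence $\|\Xi\|=O_p(1)$ and $\Xi'U_D=o_p(1)$.

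By the choice of $A$, we have $U_D+\Xi=AB_1$ with $\|B_1\|=O_p(1)$. The matrix $R=A'U_D$ then satisfies $B_1'R=I_J+o_p(1)$. It follows that $\|R^{-1}\|=O_p(1)$.

*Step 3: the instruments are strong.* Up to terms constant in $t$,

$$(R\Sigma)^{-1}X_t=V_t+\xi_t,\qquad P^{-1}\hat U'Y_{It}=V_t+\zeta_t,$$

where $\xi_t=(R\Sigma)^{-1}A'\varepsilon_{Dt}$ and $\zeta_t=P^{-1}\hat U'\varepsilon_{It}$. Given the training data, these are two independent i.i.d. sequences with mean zero. By (A.3) and Step 2, their second moments are $O_p(1/n)$.

Stack the two series over $C$ and center them, obtaining $n\times J$ matrices $X^\circ$ and $F^\circ$. Both have norm $O_p(1)$. Each of the three noise terms in $X^{\circ\prime}F^\circ$ has conditional second moment $O_p(1/n)$. Thus $X^{\circ\prime}F^\circ=I_J+o_p(1)$.

By the choice of $W$, we have $F^\circ=WB_2$ with $\|B_2\|=O_p(1)$. Hence $\|(X^{\circ\prime}W)^{-1}\|=O_p(1)$. The quantities $\kappa$ and $h$ are invariant under invertible linear transformations of $X_t$, so

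$$1/\kappa=O_p(1),\qquad h=O_p(\|V_T\|^2+1/n)=o_p(\rho^2). \tag{A.4}$$

*Step 4: the estimate and the residuals converge.* Put $\beta^*=(R')^{-1}U_1$, which is $o_p(1)$. Then

$$Y_{1t}(0)-\beta^{*\prime}X_t=\text{const}+e_t^*,\qquad e_t^*=\varepsilon_{1t}-\beta^{*\prime}A'\varepsilon_{Dt}.$$

Given $\mathcal F$, the $e_t^*$ are i.i.d. and mean zero, and $e_t^*-\varepsilon_{1t}$ has variance at most $\sigma^2\|\beta^*\|^2$. Therefore $a^*=W'e_C^*=O_p(1)$ and $\bar e^*=o_p(1)$.

Since $W'\tilde X(\hat\beta-\beta^*)=a^*$, (A.4) gives

$$\|\tilde X(\hat\beta-\beta^*)\|\le\|a^*\|/\kappa=O_p(1),\qquad|\tilde X_T'(\hat\beta-\beta^*)|\le\sqrt h\,\|a^*\|=o_p(1).$$

It follows that $Y_{1T}(0)-\hat Y=\varepsilon_{1T}+o_p(1)$, that is, $\hat Y=m_{1T}+o_p(1)$. It also follows that $\hat r$ satisfies the hypothesis of Lemma A.2.

For fixed $\eta$, we have $\rho\psi\|\hat r\|=O_p(\rho)$ and $\psi/(\rho\kappa)=O_p(1/(\rho\sqrt n))$. Both tend to zero. Proposition 2 and Lemma A.2 complete the proof. ∎

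The next lemma is a version of the known spiked-matrix transition. We include a proof because the signal may have unbounded and very unequal singular values.

**Lemma A.3.** *Let $E$ be $p\times k$ with i.i.d. $N(0,1)$ entries, where $p/k\to\gamma\in(0,\infty)$. Let $L$ be nonrandom of fixed rank $J$, with $\liminf s_J(L)^2/\sqrt{pk}>1$. Then there is $c>0$ such that $s_J(L+E)-\|E\|\ge c\sqrt k$ with probability tending to one.*

*Proof.* We use the following standard facts (Bai and Silverstein, 2010). The spectral distribution of $E'E/k$ converges to a Marchenko–Pastur law. Its largest eigenvalue converges to $z_+=(1+\sqrt\gamma)^2$. The transform $g(z)$, the integral of $(z-x)^{-1}$ against this law, is continuous on $[z_+,\infty)$, with $g(z_+)=1/(1+\sqrt\gamma)$.

By hypothesis, we can fix $z>z_+$ with $\liminf\,(1+s_J(L)^2/k)\,g(z)>1$.

Rotate so that $L$ is diagonal. Let $Y_1$ contain the first $J$ rows of $L+E$, and let $E_2$ contain the rest. Put $B=zkI_k-E_2'E_2$. With probability tending to one, $B\succ0$ and $\|B^{-1}\|=O(1/k)$. Also $\operatorname{tr}B^{-1}\to g(z)$ in probability. Since

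$$(L+E)'(L+E)-zkI_k=Y_1'Y_1-B,$$

we have $s_J(L+E)^2>zk$ exactly when $Y_1B^{-1}Y_1'\succ I_J$.

Write $Y_1=(Y_1Y_1')^{1/2}O$, where $O$ has orthonormal rows. The matrix $B$ is independent of $Y_1$, and its law is rotation invariant. Given its eigenvalues, $kOB^{-1}O'$ has mean $(\operatorname{tr}B^{-1})I_J$ and entries of variance $O(1/k)$.

Let $\Delta$ be the diagonal matrix of nonzero singular values of $L$. Then

$$Y_1Y_1'=\Delta^2+\Delta G_0'+G_0\Delta+k(I_J+o_p(1)),$$

where $G_0$ is a $J\times J$ standard Gaussian matrix. Since $s_J(L)\to\infty$, this gives $Y_1Y_1'\succeq(1-o_p(1))(s_J(L)^2+k)I_J$.

Thus $Y_1B^{-1}Y_1'\succ I_J$ with probability tending to one. Any $c<\sqrt z-\sqrt{z_+}$ works. ∎

**Proof of Theorem 3(a).** The sum of a simple random sample from numbers $z_i$ has variance at most $\sum_i z_i^2$. Apply this to the entries of $U_iU_i'$, $V_tV_t'$ and $V_t$, using the leverage bound and $\sum_tV_t=0$. In probability,

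$$U_D'U_D\to\delta I_J,\qquad\tilde V_C'\tilde V_C\to\delta I_J,\qquad U_I'U_I\to(1-\delta)I_J,\qquad\tilde V_S'\tilde V_S\to(1-\delta)I_J .$$

Pass to a subsequence on which these limits hold almost surely, and condition on the split. Conditions (i) and (ii) of Theorem 2 follow. In particular, $n\rho^2\to\infty$ because $\max_t\|V_t\|^2\ge J/T$.

The centered training signal has $J$th singular value at least $(1-\delta-o(1))s_J(L)$. Its square, divided by $\sigma^2\sqrt{|I||S|}$, has lower limit greater than one. Centering the rows of a Gaussian matrix is equivalent, after a rotation, to deleting one column. Lemma A.3 therefore gives (iii), and Theorem 2 applies. ∎

**Proof of Theorem 3(b).** Take $\sigma=1$ and $s^2=\theta\sqrt{NT}$. Let $P_0$ be the law of the data with mean $L_0$ and $\tau=0$. Let $P_1$ be the mixture in the statement.

For each integer $j$, $P_0$ is also the law of the data when $\tau=j$ and the mean is $L_0$ with $j$ subtracted from its $(1,T)$ entry. That matrix has rank at most $J$. So under $P_0$ the confidence set contains $j$ with probability at least $1-\alpha$. By Fatou's lemma, the event $\mathcal A$ that it contains infinitely many integers has $P_0(\mathcal A)\ge1-\alpha$.

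We transfer this to $P_1$. The second moment calculation below is standard (see Perry et al., 2018), and the lower tail argument is due to Talagrand (2003). As a function of $E=Y-L_0$, the likelihood ratio is

$$\mathcal L(E)=\mathbb E_{v_1,v_2}\exp(s\,v_1'Ev_2-s^2/2).$$

Let $\xi$ and $\zeta$ be independent normalized sums of $N$ and $T$ random signs. Taking two independent copies of $(v_1,v_2)$ gives

$$\mathbb E_0\mathcal L^2=\mathbb E\,e^{\theta\xi\zeta},\qquad\mathbb E_0\|\nabla\mathcal L\|_F^2=\mathbb E\,\theta\xi\zeta\,e^{\theta\xi\zeta}.$$

Both sums have moment generating function at most $e^{t^2/2}$. Hence, for $\theta'\in(0,1)$,

$$\mathbb E\,e^{\theta'\xi\zeta}\le\mathbb E\,e^{\theta'^2\xi^2/2}\le(1-\theta'^2)^{-1/2}.$$

Using this with $\theta'=\theta$ and with $\theta'=(1+\theta)/2$ bounds both expectations by constants that depend only on $\theta$.

By the Paley–Zygmund and Markov inequalities, there are constants $p_0,K_0>0$, depending only on $\theta$, such that

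$$\mathcal B=\{\mathcal L\ge1/2,\ \|\nabla\log\mathcal L\|_F\le K_0\}$$

has $P_0(\mathcal B)\ge p_0$. Since $\log\mathcal L$ is convex,

$$\log\mathcal L(E)\ge-\log2-K_0\operatorname{dist}(E,\mathcal B).$$

Gaussian concentration (Ledoux, 2001) gives $P_0\{\operatorname{dist}(E,\mathcal B)\ge t\}\le e^{-t^2/4}/p_0$. So there is $\epsilon=\epsilon(\theta,\alpha)>0$ with $P_0(\mathcal L<\epsilon)\le(1-\alpha)/2$. Therefore

$$P_1(\mathcal A)=\mathbb E_0[\mathcal L\,1_{\mathcal A}]\ge\epsilon(1-\alpha)/2 .$$

Independent randomization does not change the likelihood ratio. ∎

### A.3 Proofs for Section 6

**Proof of Theorem 4(a).** Condition on $\mathcal F$. Define

$$s=\|(I-AA')\tilde M\|,\qquad\beta^\circ=A'\omega,\qquad d^\circ_C=\tilde M'(I-AA')\omega,\qquad d^\circ_T=\lambda'd^\circ_C .$$

By Assumption 3,

$$e^\circ_t:=Y_{1t}(0)-\beta^{\circ\prime}X_t-d^\circ_t=\text{const}+\varepsilon_{1t}-\beta^{\circ\prime}A'\varepsilon_{Dt}.$$

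This series is exchangeable, so it passes with probability at least $1-\alpha$. The pair $(\beta^\circ,d^\circ)$ satisfies (6) whenever $s\le\sqrt2\,\hat s$. It remains to bound the probability that this inequality fails.

Suppose $s>0$, and let $(p,v)$ be a leading singular pair of $(I-AA')\tilde M$. Then $A'p=0$ and $v'\mathbf 1=0$. With $z=\tilde E_{DC}'p$,

$$\hat s\ge\|\tilde Y_{DC}'p\|=\|sv+z\| .$$

The vector $z$ is centered and exchangeable. By (A.1) and Markov's inequality, $(v'z)^2\le\|z\|^2/2$ except with probability $2/(n-1)$. On that event,

$$\|sv+z\|^2\ge s^2-\sqrt2\,s\|z\|+\|z\|^2\ge s^2/2. \qquad∎$$

**Proof of Theorem 4(b).** The hypotheses imply $\Gamma\le\Gamma\Lambda\sqrt n\to0$. Let $r$ be the centered version of $e_C^\circ$. As in Step 4 above, $r$ satisfies the hypothesis of Lemma A.2, $\|W'r\|=O_p(1)$, and $e^\circ_T-\bar e^\circ=\varepsilon_{1T}+o_p(1)$.

Work on the event $s\le\sqrt2\,\hat s$, whose probability tends to one. Let $(y,\beta,d)$ satisfy (6) and give a passing series $e$. Put $b=\beta^\circ-\beta$. All bounds below are uniform over such triples.

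We have $e_C-\bar e\mathbf 1=r+f$, where $f$ is $\tilde Xb$ plus the centered version of $d^\circ_C-d_C$. The definition of $\hat s$ gives $\|(I-WW')\tilde Xb\|\le2\Gamma\hat s$. Also $\|d^\circ_C-d_C\|\le2\sqrt2\,\Gamma\hat s$ and $\|W'e_C\|\le G(e)/\rho$. Splitting each vector into its parts inside and outside $\operatorname{col}(W)$ yields

$$\max\{\|f\|,\|\tilde Xb\|\}\le G(e)/\rho+\chi,\qquad\chi=\|W'r\|+5\Gamma\hat s. \tag{A.5}$$

Here $\Lambda\chi=o_p(1)$. For fixed $\eta$, we have $\psi=O(\Lambda)$, so $\psi\chi=o_p(1)$ and $\psi/\rho\to0$. Lemma A.1 now gives

$$G(e)\le(1+o(1))\,q_\eta(r)+o_p(1). \tag{A.6}$$

Next, the contribution of $d^\circ-d$ to $e_T-\bar e$ is at most $2\sqrt2\,\Gamma\hat s(\Lambda+n^{-1/2})=o_p(1)$. Hence

$$e_T-\bar e=y-m_{1T}+\tilde X_T'b+o_p(1).$$

Assumption 3 gives

$$\tilde X_T=\tilde X'\lambda+A'(\varepsilon_{DT}-\bar\varepsilon_D-\tilde E_{DC}\lambda),$$

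where $\bar\varepsilon_D$ is the mean over $C$. The last term is $O_p(1)$. By (A.5) and (A.6),

$$|\tilde X_T'b|\le\sqrt\Lambda\,G(e)+\Lambda\chi+O_p(\Gamma)=o_p(1).$$

Thus $|y-m_{1T}|\le G(e)+o_p(1)$. The claim follows from (A.6) and Lemma A.2. ∎

**Proof of Theorem 4(c).** Let $\bar\sigma$ be the norm of the noise matrix. It bounds the norm of every centered noise block. Write $L_{IS}=\Phi_I\tilde\mu_S'$, and similarly for the other blocks. Since $s_{J+1}(\tilde Y_{IS})\le\bar\sigma$,

$$\|(I-\hat U\hat U')L_{IS}\|\le2\bar\sigma,\qquad\|L_{IS}(I-\hat V\hat V')\|\le2\bar\sigma .$$

The comparison of factors gives $\|(I-\hat U\hat U')L_{IC}\|\le2\sqrt K\bar\sigma$. Because $\hat U'\tilde Y_{IC}(I-WW')=0$, we also have $\|\hat U'L_{IC}(I-WW')\|\le\bar\sigma$. Combining these bounds and using the comparison of loadings,

$$\|L_{DC}(I-WW')\|\le\sqrt K\,\|L_{IC}(I-WW')\|\le\sqrt K(1+2\sqrt K)\,\bar\sigma .$$

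The same argument with units and periods interchanged, using $(I-AA')\tilde Y_{DS}\hat V=0$, gives the same bound for $\|(I-AA')L_{DC}\|$. Hence

$$\hat s\le2\bar\sigma+2\sqrt K(1+2\sqrt K)\,\bar\sigma=O_p(\sqrt{N+T}). \qquad∎$$
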